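\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\zug}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\Ev}{\mathcal E}
\newcommand{\Hid}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\Pos}{\mathcal P}
\newcommand{\R}{\mathcal R}
\newcommand{\W}{\mathcal W}
\newcommand{\ob}{\mathsf{ob}}
\newcommand{\ren}{\mathsf{renew}}
\newcommand{\post}{\mathsf{post}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\req}{\mathsf{req}}
\newcommand{\grant}{\mathsf{grant}}

\title{Synthesis with Differential Privacy Against an Observer}
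\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the synthesis of reactive systems that satisfy an $\omega$-regular specification and are \emph{differentially private}. The observer knows the system, chooses its inputs adaptively, and watches its visible outputs forever. Still, she should hardly be able to tell which of two values the hidden inputs had in a step of her choice.

Our main result is that when the outputs are visible, it is decidable whether an LTL specification can be realized with $(\eps,\delta)$-privacy for every $\delta>0$. The answer does not depend on $\eps$, and it obeys a zero--one law. Suppose that for some $\eps$ and all $\delta>0$ there is an $(\eps,\delta)$-private strategy, with arbitrary memory, that satisfies the specification with probability $1-\delta$. Then a single finite-state transducer satisfies it with probability $1$, and is $(0,\delta)$-private for any desired $\delta>0$ once the bias of its coin is small enough. We construct this transducer.

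We then show that both hypotheses are needed. For pure privacy, where $\delta=0$, the problem is undecidable for a dense set of values of $\eps$. When outputs may be hidden, it is undecidable for every $\eps>0$, for both kinds of privacy, already for safety specifications.
\end{abstract}

\section{Introduction}

In \emph{synthesis}, we are given a specification of the interaction between a system and its environment, and we construct a system that meets it \cite{PR89}. A correct system may still tell a bystander much about its users. Kupferman and Leshkowitz \cite{KL22} therefore added \emph{secrets} to the synthesis problem. Kupferman, Leshkowitz, and Shamash Halevy \cite{KLS25} studied secrets that are kept from a third party, the \emph{observer}, who sees all signals outside a set $\Hid$. They showed that the problem is 2EXPTIME-complete for LTL when the observer does not know the system. For an observer who knows it, they left the problem open and suspected that it is undecidable.

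Privacy in these works is possibilistic: a secret is kept if both of its values remain possible, however unlikely one of them has become. The standard quantitative notion, to which \cite{KLS25} points as well, is \emph{differential privacy} \cite{DMNS06}. It assumes that the mechanism is public, and it bounds the effect of one data item on the probability of every observable event. Its version for streams, privacy under \emph{continual observation} \cite{DNPR10,CSS11}, is a property of reactive systems. Jain, Raskhodnikova, Sivakumar, and Smith \cite{JRSS23} formulated it for inputs that depend on earlier outputs, as the inputs of a reactive system do. This adaptive notion is strictly stronger than the one for inputs that are fixed in advance \cite{BGW26}.

Formal methods have mostly treated differential privacy as a property of a given program. It can be verified for some classes of programs \cite{BCJSV20,CSV21}, and noise can be added automatically to programs \cite{WDXKZ21}, to symbolic trajectories \cite{JLH19}, and to stream monitors \cite{FS26}. As far as we know, it has not been determined whether one can decide if a temporal specification has \emph{any} differentially private implementation. There are good reasons to expect that one cannot. Differential privacy of a given labelled Markov chain is undecidable \cite{CKMP22}. Moreover, a private system is a randomized player with limited access to its input, and almost-sure winning under partial observation is undecidable \cite{BBG08,CDGH10}. Decidability has been recovered by restricting the player to finite memory \cite{CDNV14}, or by assuming that the state is occasionally revealed \cite{BFGHPV25}. The latter assumption helps in partially observable Markov decision processes, but does not suffice in games \cite{BFGHPV25}.

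In this paper we solve the synthesis problem for approximate differential privacy. We keep the signals $I$, $O$, and $\Hid$ of \cite{KLS25}, let the system randomize, and ask it to protect the values of the hidden inputs in each step. The parameter $\delta$ of $(\eps,\delta)$-privacy is meant to be negligible, so we ask whether the specification can be realized for \emph{every} $\delta>0$. Such systems can make real use of their hidden inputs. For example, a scheduler can serve exactly those users who issue infinitely many requests, which neither a system that ignores the requests nor a purely private system can do (Example~\ref{ex:sched}).

Our main result, Theorem~\ref{thm:main}, is that when the outputs are visible, this problem is decidable for all $\omega$-regular specifications. No restriction is placed on the strategies. The proof shows that a weak requirement implies a strong one. The weak requirement allows an arbitrarily large $\eps$, infinite memory, and a probability $\delta$ of violating the specification. The strong one asks for $\eps=0$, finite memory, and satisfaction with probability $1$. With infinite memory, we can even have every computation satisfy the specification, as in classical synthesis. The theorem also says what private systems look like. It is always enough to behave as if the hidden inputs were unknown, except at certain \emph{alarms}, each of which is acted upon with a small probability.

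The difficulty is that the system cannot follow the run of an automaton for the specification. A single hidden input may affect the state of this automaton forever, so acting on the state again and again, even rarely, may expose that input. Our transducer works with hypothetical runs instead. It makes \emph{pledges} on their behalf, and starts afresh when it samples evidence that all of them have become irrelevant. The restarts are nested in the manner of Zielonka's algorithm \cite{Zie98}, but each level of the recursion adds one hypothetical run, rather than removing a rank. The main step, Lemma~\ref{lem:key}, shows that every private strategy, whatever its memory, guarantees that a further pledge can be made.

We continue with two undecidability results. The first is for \emph{pure} privacy, namely $\delta=0$, and holds for a dense set of values of $\eps$. Thus, an arbitrarily small $\delta$ separates an undecidable problem from a decidable one. The second is for systems with hidden outputs, and holds already for safety specifications.

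Our results concern the differential notion, and do not settle the possibilistic problem left open in \cite{KLS25}. Also, our upper bound is elementary, but we do not show that it is tight.

\section{Preliminaries}

\subsection{Synthesis}

Let $I$ and $O$ be disjoint finite sets of input and output signals, and let $\Sigma=2^{I\cup O}$. In each step, the environment chooses an input $i\in 2^I$ and the system responds with an output $o\in 2^O$. A \emph{history} is a word in $\Sigma^*$, a \emph{computation} is a word in $\Sigma^\omega$, and a \emph{specification} is a Borel set $L\subseteq\Sigma^\omega$. We write $h^{-1}L=\{w: hw\in L\}$.

A \emph{strategy} $f$ maps a history and an input to a distribution on $2^O$. Its \emph{residual} after a history $h$ is the strategy $f_h(h',i)=f(hh',i)$. A \emph{transducer} has a finite set of states, and maps a state and an input to a distribution on pairs of a state and an output. It induces a strategy in the usual way. An \emph{environment} is a function $g:(2^O)^*\to 2^I$. Randomized environments are mixtures of these and add no power. A strategy and an environment induce a probability measure $\Pr_{f,g}$ on computations.

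We say that $f$ \emph{realizes $L$ with probability $c$} if $\Pr_{f,g}[L]\geq c$ for all $g$. When $c=1$, it realizes $L$ \emph{almost surely}. It realizes $L$ \emph{surely} if, for all $g$, every computation whose prefixes all have positive probability is in $L$.

\subsection{Synthesis with differential privacy}

Let $\Hid\subseteq I\cup O$ be a set of \emph{hidden} signals. The other signals are \emph{visible}. Two environments are \emph{adjacent} if both depend only on the visible outputs and, along every sequence of outputs, they disagree in at most one step, and there only on hidden signals. A strategy $f$ is \emph{$(\eps,\delta)$-private} if for all adjacent $g$ and $g'$, and every measurable set $\Ev$ of infinite sequences of visible outputs,
\[
\Pr\nolimits_{f,g}[\Ev]\leq e^{\eps}\cdot\Pr\nolimits_{f,g'}[\Ev]+\delta .
\]
This is the adaptive event-level privacy of \cite{JRSS23}, with an infinite horizon. The pair $g,g'$ describes an observer who controls the inputs, offers two alternatives in a step of her choice, and then tries to find out which one was used.

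We say that $\zug{L,\Hid}$ is \emph{realizable with approximate $\eps$-privacy} if for every $\delta>0$, some $(\eps,\delta)$-private strategy realizes $L$ almost surely. It is \emph{realizable with pure $\eps$-privacy} if some $(\eps,0)$-private strategy does so.

\subsection{Automata and LTL}

A \emph{deterministic parity automaton} (DPW) $\D$ has a finite set $Q$ of states, an initial state $q_0$, a total transition function, written $q\cdot\sigma$, and a function $\rank:Q\to\{0,\ldots,2|Q|\}$. A run is accepting if the largest rank it visits infinitely often is even. We use LTL with its usual semantics. An LTL formula can be translated to a DPW of doubly-exponential size \cite{VW94,Pit06}, and a first-order definition of a language can be translated to LTL \cite{Kam68}.

\begin{exa}\label{ex:sched}
Consider a scheduler for two users, in the style of \cite{KLS25}, with $I=\Hid=\{\req_1,\req_2\}$ and $O=\{\grant_1,\grant_2\}$. Let
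\[
\varphi=G\neg(\grant_1\wedge\grant_2)\wedge\bigwedge_{j=1,2}(GF\req_j\leftrightarrow GF\grant_j).
\]
In each step, with probability $\delta$, let the system grant one of the current requests, chosen uniformly, and otherwise let it grant nothing. This system is $(0,\delta)$-private and realizes $\varphi$ almost surely.

No $(\eps,0)$-private strategy does so. Given such a strategy, define times $t_1<t_2<\cdots$ as follows. Let $w_k$ be the input sequence whose only requests are by User~1, at times $t_1,\ldots,t_k$. Choose $t_{k+1}$ so that on $w_k$, a grant to User~1 at time $t_{k+1}$ or later has probability at most $2^{-k}$. On the limit of the sequences $w_k$, a grant to User~1 in the interval $[t_{k+1},t_{k+2})$ is as likely as on $w_{k+1}$, so it has probability at most $e^\eps2^{-k}$. Hence, almost surely, User~1 gets only finitely many grants.

Finally, $G(\req_1\to F\grant_1)\wedge(FG\neg\req_1\to FG\neg\grant_1)$ is not realizable even with approximate privacy. A single late request must change the probability of a late grant from nearly $0$ to $1$.\hfill\qed
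\end{exa}

\section{Solving Synthesis with Approximate Privacy}\label{sec:main}

Throughout this section the outputs are visible, so $\Hid\subseteq I$. We sometimes write a letter as $\zug{p,x,o}$, where $p\in2^{I\setminus\Hid}$, $x\in2^{\Hid}$, and $o\in2^O$. We define a finite object, called a \emph{plan}, show that private strategies induce plans, and show that plans induce private transducers.

Fix $\eps\geq0$. A strategy is \emph{$\delta$-good} for $L$ if it is $(\eps,\delta)$-private and realizes $L$ with probability $1-\delta$. Let $\W$ be the class of specifications that have a $\delta$-good strategy for every $\delta>0$. Clearly, $\W$ is closed under Borel supersets, and $\varnothing\notin\W$. If $L\notin\W$, then $L$ has no $\gamma$-good strategy for all sufficiently small $\gamma>0$.

We use privacy only through the following two lemmas.

\begin{lem}\label{lem:residual}
Let $f$ be $\delta$-good for $L$, and let $\gamma>0$. Against every environment $g$, the probability of reaching a history $h$ such that $f_h$ is not $\gamma$-good for $h^{-1}L$ is at most $2\delta/\gamma$.
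\end{lem}

\begin{proof}
Let $c$ be the probability of reaching a history $h$ such that $f_h$ is not $(\eps,\gamma)$-private. For each minimal such $h$, choose adjacent environments $g_h,g'_h$ and an event $\Ev_h$ that witness this. Consider the two environments that follow $g$ until such an $h$ is reached, and then follow $g_h$ and $g'_h$, respectively. They are adjacent. Let $\Ev$ be the event that some such $h$ is reached and the remaining outputs are in $\Ev_h$. The probability of $\Ev$ under the first environment exceeds $e^\eps$ times its probability under the second by at least $c\gamma$. Hence $c\leq\delta/\gamma$.

Let $c'$ be the probability of reaching a history $h$ such that some environment makes $f_h$ violate $h^{-1}L$ with probability greater than $\gamma$. Switching to that environment at the first such history makes $f$ violate $L$ with probability at least $c'\gamma$. Hence $c'\leq\delta/\gamma$.
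\end{proof}

\begin{lem}\label{lem:default}
If $L\in\W$, then for every $p$ there is $o$ such that $\bigcap_x\zug{p,x,o}^{-1}L\in\W$.
\end{lem}

\begin{proof}
Fix $x_0\in2^\Hid$, and let $f$ be $\delta$-good for $L$. On the first input $p\cup x_0$, some output $o$ has probability at least $2^{-|O|}$. Let $h=\zug{p,x_0,o}$. By Lemma~\ref{lem:residual}, the strategy $f_h$ is $(\eps,2^{|O|+2}\delta)$-private.

Consider an environment $g$ and $x\in2^\Hid$. Let $g_x$ give the input $p\cup x$ and then follow $g$. Let $\Ev$ be the event that the first output is $o$ and that the computation formed by $g$ and the remaining outputs is not in $\zug{p,x,o}^{-1}L$. Then $\Pr_{f,g_x}[\Ev]\leq\delta$. As $g_x$ and $g_{x_0}$ are adjacent, $\Pr_{f,g_{x_0}}[\Ev]\leq(e^\eps+1)\delta$. Thus, $f_h$ violates $\zug{p,x,o}^{-1}L$ against $g$ with probability at most $2^{|O|}(e^\eps+1)\delta$. Summing over $x$, we get that $f_h$ is $C\delta$-good for the intersection, where $C$ is independent of $\delta$. Finally, the same $o$ occurs for arbitrarily small $\delta$.
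\end{proof}

\subsection{Tokens and plans}

Fix a DPW $\D$ with $n$ states. We use the standard decomposition of the parity condition into co-B\"uchi conditions. An \emph{obligation} is a pair $\theta=\zug{q,k}$ of a state and an odd rank. Let $\Omega$ be the set of obligations. On a letter $\sigma$, the obligation $\theta$ is \emph{discharged} if $\rank(q\cdot\sigma)>k$. Otherwise, it moves to $\theta\cdot\sigma=\zug{q\cdot\sigma,k}$, and this step is \emph{bad} if $\rank(q\cdot\sigma)=k$. An obligation is \emph{met} on a word if it is eventually discharged or makes only finitely many bad steps. For a run $q_0,q_1,\ldots$, the following is immediate.
\begin{itemize}
\item If the run is accepting, then every obligation $\zug{q_t,k}$ is met on the rest of the word.
\item If the run is rejecting, then for some $k$, the obligation $\zug{q_t,k}$ is met for only finitely many $t$.
\end{itemize}

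We extend $\D$ to larger deterministic automata, whose states we call \emph{tokens}. For a token $s$, the successor $s\cdot\sigma$ is a token, or a rejecting sink $\bot$, which is not a token, or is undefined. In the last case we say that $s$ \emph{retires}. A token is a state of $\D$, a \emph{pledge}, or a \emph{request}. Pledges and requests have a \emph{depth}, and transitions between tokens preserve kind and depth. An automaton of depth $j$ has pledges and requests of depth at most $j$, and we call those of depth $j$ its \emph{top} pledges and requests. A set of tokens is \emph{open} if it contains a top request, and is \emph{closed} otherwise.

Each token $s$ has a language $L(s)$. A run that retires is accepting, and a run that reaches $\bot$ is rejecting. For the other runs, states of $\D$ use the parity condition, pledges always accept, and requests accept if they make finitely many bad steps, as defined below. For a set $Z$, let $Z\cdot h$ be the set of those $s\cdot h$, for $s\in Z$, that are defined, and let $L(Z)=\bigcap_{s\in Z}L(s)$, with $L(\bot)=\varnothing$. Note that $h^{-1}L(Z)=L(Z\cdot h)$. We also write
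\[
\post(Z,p,o)=\bigcup_x Z\cdot\zug{p,x,o}.
\]

\paragraph{Pledges.} A pledge $a$ of depth $j$ carries a set $\ob(a)$ of $j$ obligations, and we maintain the following invariant.
\begin{equation}\label{eq:inv}
\parbox{0.85\textwidth}{If $a\cdot\sigma$ is a pledge, then no obligation in $\ob(a)$ is discharged or makes a bad step on $\sigma$, and $\ob(a\cdot\sigma)=\{\theta\cdot\sigma:\theta\in\ob(a)\}$.}
\end{equation}
The automaton $\A_0$, of depth $0$, consists of $\D$, a pledge $\star$ that loops on all letters and has $\ob(\star)=\varnothing$, and the requests of $\star$, which we define next.

\paragraph{Requests.} For each pledge $a$ and each $\theta\in\Omega\setminus\ob(a)$, there is a request $\zug{a,\theta}$ of the same depth as $a$. On $\sigma$, it moves to $\zug{a\cdot\sigma,\theta\cdot\sigma}$ if $a\cdot\sigma$ is a pledge, $\theta$ is not discharged, and $\theta\cdot\sigma\notin\ob(a\cdot\sigma)$. Otherwise it retires. Its step is \emph{bad} if the step of $\theta$ is bad.

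Let $\ren(Z)$ be obtained from $Z$ by adding all requests $\zug{a,\zug{q,k}}$ in which $a\in Z$ is a top pledge and $q\in Z$ is a state of $\D$. Since $L(q)\subseteq L(\zug{a,\zug{q,k}})$, we have $L(\ren(Z))=L(Z)$.

\paragraph{Turning requests into pledges.} Let $\A$ be an automaton of depth $j$ with a set $S$ of tokens. Let $\R\subseteq\Pos\subseteq2^S$, where $\R$ contains all closed members of $\Pos$. An input $i$ is an \emph{exit} from a set $Y$ if $Y\cdot(i\cup o)\in\R$ for some output $o$.

For $Y\in\Pos\setminus\R$ and a top request $b=\zug{a,\theta}$ in $Y$, we introduce a pledge $[Y,b]$ of depth $j+1$, which carries $\ob(a)\cup\{\theta\}$. On a letter $\sigma=i\cup o$, it behaves as follows.
\begin{itemize}
\item It retires if $i$ is an exit from $Y$ or if $b$ retires.
\item Otherwise, it moves to $\bot$ if $Y\cdot\sigma\notin\Pos$ or the step of $b$ is bad.
\item Otherwise, it moves to $[Y\cdot\sigma,b\cdot\sigma]$.
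\end{itemize}
Invariant~\eqref{eq:inv} is preserved. Intuitively, the pledge says that $b$ makes no bad step until the environment offers a move into $\R$.

For $Z\in\Pos\setminus\R$, let $Z^\uparrow=Z\cup\{[Z,b]: b\in Z\text{ is a top request}\}$. Let $K(Z)$ be the intersection of the languages of these pledges $[Z,b]$, so $L(Z^\uparrow)=L(Z)\cap K(Z)$. The automaton $\A[\Pos,\R,Z]$, of depth $j+1$, consists of $\A$, the new pledges that are reachable from $Z^\uparrow$, and their requests.

\begin{defi}\label{def:plan}
A \emph{plan} for an automaton $\A$ with tokens $S$ consists of a family $\Pos\subseteq2^S$ of \emph{positions}, an enumeration $Z_1,\ldots,Z_m$ of the open positions with $|Z_1|\leq\cdots\leq|Z_m|$, and \emph{subplans} $\Pi_1,\ldots,\Pi_m$, such that the following hold.
\begin{enumerate}
\item[(P1)] $\Pos$ is closed under subsets and under $\ren$.
\item[(P2)] For every $Z\in\Pos$ and $p$, there is a \emph{default output} $o$ with $\post(Z,p,o)\in\Pos$.
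\item[(P3)] Let $\R_l$ consist of the closed positions and $Z_1,\ldots,Z_{l-1}$. Then $\Pi_l$ is a plan for $\A[\Pos,\R_l,Z_l]$, the set $Z_l^\uparrow$ is one of its positions, and all its positions $Y$ satisfy $Y\cap S\in\Pos$.
\end{enumerate}
A \emph{plan for $\D$} is a plan for $\A_0$ in which $\{q_0,\star\}$ is a position.
\end{defi}

The recursion is well founded. Indeed, a pledge of depth $|\Omega|$ carries all the obligations, so at this depth there are no top requests, and $m=0$.

\begin{lem}\label{lem:size}
Every automaton in a plan for $\D$ has at most $\kappa$ tokens, for a bound $\kappa=2^{n^{O(1)}}$ that depends only on $n$.
\end{lem}

\begin{proof}
We claim that if two histories $u$ and $v$ induce the same map on $Q$, and $s\cdot u$ and $s\cdot v$ are both tokens, then $s\cdot u=s\cdot v$. This is clear for states and for $\star$, and it passes from pledges to their requests. Consider a pledge $[Y,b]$ of $\A[\Pos,\R_l,Z_l]$. As $Y$ is an image of $Z_l$, we have $|Y|\leq|Z_l|$. If $[Y,b]\cdot u$ is a token, then $Y\cdot u\in\Pos\setminus\R_l$, so $|Y\cdot u|\geq|Z_l|$. Hence $s\cdot u$ is a token for every $s\in Y$. The same holds for $v$, and by induction, $Y\cdot u=Y\cdot v$ and $b\cdot u=b\cdot v$.

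The same argument, with $Y=Z_l$, shows that the new pledges have at most $n^n$ different first components. So the number of top pledges grows by a factor of at most $n^n|\Omega|$ with each depth, and there are at most $|\Omega|=O(n^2)$ such steps.
\end{proof}

\subsection{Private strategies induce plans}

The next lemma is the heart of the proof. It says that if no further pledge can be made, then the environment can force bad steps again and again, without ever offering an exit.

\begin{lem}\label{lem:key}
Let $\A$ be an automaton with tokens $S$, and let $\Pos=\{Z\subseteq S:L(Z)\in\W\}$. Let $\R\subsetneq\Pos$ contain all closed members of $\Pos$, and let $T$ be the family of the sets of least cardinality in $\Pos\setminus\R$. Then $L(Z)\cap K(Z)\in\W$ for some $Z\in T$.
\end{lem}

\begin{proof}
Assume otherwise. As there are finitely many sets of tokens, there is $0<\gamma<1$ for which no strategy is $\gamma$-good for any of the following languages:
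\begin{itemize}
\item $L(Y)\cap K(Y)$, for $Y\in T$;
\item $L(Y)$, for $Y\subseteq S\cup\{\bot\}$ with $Y\notin\Pos$.
\end{itemize}
Also, every $Y\in T$ has an input that is not an exit. Otherwise, all the pledges $[Y,b]$ retire in the first step, and $L(Y)\cap K(Y)=L(Y)\in\W$.

Fix $Z\in T$ and a strategy $f$ that is $(\gamma/8)$-good for $L(Z)$. We call $Z\cdot h$ the \emph{current set} after $h$, and we call $h$ \emph{sound} if $f_h$ is $(\gamma/2)$-good for $L(Z\cdot h)$. By Lemma~\ref{lem:residual}, against every environment, all the histories are sound with probability at least $1/2$. By the choice of $\gamma$, the current set after a sound history is in $\Pos$.

Consider a sound history $h$ with $Y=Z\cdot h\in T$. The strategy $f_h$ is $(\eps,\gamma)$-private and is not $\gamma$-good for $L(Y)\cap K(Y)$. So some environment $g_h$ makes it violate $L(Y)\cap K(Y)$ with probability greater than $\gamma$. As $h$ is sound, $K(Y)$ is violated with probability greater than $\gamma/2$. Hence there is $n_h\geq1$ such that, with probability greater than $\gamma/2$, some pledge $[Y,b]$ reaches $\bot$ within $n_h$ steps. When this happens, no input up to and including that step is an exit from the current set, as otherwise the pledge would have retired.

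We define an environment $g$ that proceeds in \emph{attempts}. An attempt starts at a sound history $h$ with $Z\cdot h\in T$ and lasts $n_h$ steps. It follows $g_h$ until $g_h$ proposes an exit from the current set. From then on, it chooses inputs that are not exits, whenever such inputs exist. If the history at the end of an attempt is sound and its current set is in $T$, then a new attempt starts. Otherwise, $g$ continues arbitrarily. An attempt \emph{succeeds} if one of its pledges $[Y,b]$ reaches $\bot$ during it. By the previous paragraph, each attempt succeeds with probability greater than $\gamma/2$, conditioned on its starting history. So almost surely, if there are infinitely many attempts, then infinitely many of them succeed.

Consider now a computation all of whose prefixes are sound. We claim that the current set is always in $T$. Indeed, if it is in $T$, then $g$ does not play an exit, so the next set is not in $\R$. The next set is in $\Pos$ by soundness, and its cardinality is not larger. Thus, there are infinitely many attempts. Also, since the current set never leaves $\Pos$, in every successful attempt a top request in the current set makes a bad step. Every such request lies on the run of one of the finitely many top requests in $Z$. So if infinitely many attempts succeed, then one of these runs makes infinitely many bad steps, and the computation is not in $L(Z)$.

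It follows that $f$ violates $L(Z)$ against $g$ with probability at least $1/2>\gamma/8$, a contradiction.
\end{proof}

\begin{lem}\label{lem:exists}
If $L(\D)\in\W$, then there is a plan for $\D$.
\end{lem}

\begin{proof}
We prove, by downward induction on the depth, that every automaton $\A$ has a plan whose positions are $\Pos=\{Z\subseteq S:L(Z)\in\W\}$. This suffices, as $L(\{q_0,\star\})=L(\D)$.

Condition (P1) holds because $\W$ is closed under supersets and $L(\ren(Z))=L(Z)$. Condition (P2) follows from Lemma~\ref{lem:default}, since $L(\post(Z,p,o))=\bigcap_x\zug{p,x,o}^{-1}L(Z)$, and a set whose language is in $\W$ does not contain $\bot$. For (P3), we choose $Z_1,Z_2,\ldots$ in turn, taking $Z_l$ to be the set that Lemma~\ref{lem:key} provides for $\R_l$. The cardinalities do not decrease. Let $\Pi_l$ be the plan that the induction hypothesis provides for $\A[\Pos,\R_l,Z_l]$. The set $Z_l^\uparrow$ is one of its positions, as $L(Z_l^\uparrow)=L(Z_l)\cap K(Z_l)\in\W$. For each of its positions $Y$, we have $L(Y\cap S)\supseteq L(Y)$, and so $Y\cap S\in\Pos$.
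\end{proof}

\subsection{Plans induce private transducers}

Let $\Pi$ be a plan for an automaton with tokens $S$, and let $Z$ be one of its positions. We define, by downward induction on the depth, a machine $\M(\Pi,Z)$. The machine raises \emph{exit alarms} and \emph{window alarms}. For each depth and each kind of alarm, there is an infinite \emph{tape} of bits. An alarm consumes the next bit of its tape, and it \emph{fires} if this bit is $1$. Given the tapes, the machine is deterministic.

Let $\sigma_t$ be the letter produced in step $t$, which leads from time $t$ to time $t+1$. At each time $t$, the machine has a position $B_t\in\Pos$. It works in \emph{rounds}. Each round is handed a position $Y$, and the first round is handed $Z$. If $Y$ is closed, then it is first replaced by $\ren(Y)$, and we call this a \emph{renewal}. The resulting set is the position at the start of the round. There are two cases.

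If this set $Y$ is closed, then the round is \emph{idle} and lasts one step. On input $p\cup x$, the machine produces the default output $o$ for $Y$ and $p$, and hands $\post(Y,p,o)$ to the next round.

Otherwise, $Y=Z_l$ for some $l$. Let $t_0$ be the current time. The machine starts a fresh copy $\M'$ of $\M(\Pi_l,Z_l^\uparrow)$. We denote the positions of $\M'$ by $B'_t$, and during the round, $B_t=B'_t\cap S$. The machine also maintains the \emph{exact image}
\[
E_t=Z_l\cdot\sigma_{t_0}\cdots\sigma_{t-1},
\]
and, for every time $r$ in the round, a \emph{window}:
\[
F_{r,r}=\{a\in B'_r: a\text{ is a top pledge of }\M'\},\qquad F_{r,t+1}=(F_{r,t}\cdot\sigma_t)\cap B'_{t+1}.
\]
The window $r$ \emph{expires} in the first step $t\geq r$ with $F_{r,t+1}=\varnothing$. On input $i$, step $t$ proceeds as follows.
\begin{enumerate}
\item If $i$ is an exit from $E_t$ with respect to $\R_l$, and this is the first such step in the round, then an exit alarm is raised. If it fires, the machine outputs the first $o$, in some fixed order, with $E_t\cdot(i\cup o)\in\R_l$. The round ends, and this set is handed to the next round.
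\item If no exit alarm has fired, then $\M'$ performs the step. After that, if at least one window expires in this step, then one window alarm is raised. If it fires, the round ends and $B'_{t+1}\cap S$ is handed to the next round.
\end{enumerate}
By (P1)--(P3), all the sets $B_t$, and all the sets handed to rounds, are positions. In particular, they do not contain $\bot$.

The machine needs only finite memory. For $r\leq r'\leq t$, we have $F_{r,t}\subseteq F_{r',t}$, so the windows form a chain. Windows that are equal stay equal. Hence it suffices to store the at most $\kappa$ different sets of the windows that have not expired. So the machine for a plan for $\D$ has $2^{\kappa^{O(1)}}$ states.

\begin{lem}\label{lem:keep}
Let $s$ be a token in the position at the start of a round. Until it retires, the run of $s$ on the rest of the computation belongs to all the later positions $B_t$ and to all the sets handed to later rounds.
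\end{lem}

\begin{proof}
Renewals only add tokens, so it suffices to consider one round. In an idle round, $\post(Y,p,o)$ contains $Y\cdot\sigma_t$. In other rounds, $s\in Z_l^\uparrow$, so by induction on the depth, its run stays in $B'_t$, and hence in $B'_t\cap S$. If an exit alarm fires, then the set handed on is the exact image of $Z_l$, which contains the run as well.
\end{proof}

A tape is \emph{fair} if it contains arbitrarily long blocks of $1$'s. Suffixes of fair tapes are fair. A top pledge $a\in B_t$ \emph{persists} if its run from time $t$ never retires and belongs to $B_{t'}$ for all $t'\geq t$. Note that $a$ need not lie on the run of any token that the machine had at its start. It may have entered $B_t$ through hidden inputs that were not the actual ones.

\begin{lem}\label{lem:correct}
Run $\M(\Pi,Z)$ with fair tapes on an infinite sequence of inputs. If some top pledge persists, then $\D$ accepts the computation from every state in $Z\cap Q$.
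\end{lem}

\begin{proof}
The proof is by downward induction on the depth. Fix a state in $Z\cap Q$, and let $q_t$ be the state of its run at time $t$. By Lemma~\ref{lem:keep}, $q_t\in B_t$ for all $t$.

\emph{Case 1: some round never ends.} Let $t_0$ be its starting time and $\M'$ its submachine. Suppose that no top pledge of $\M'$ persists. The set $F_{r,t}$ consists of the runs from $F_{r,r}$ that have stayed in the positions of $\M'$ up to time $t$. So every window expires, and infinitely many window alarms are raised. By fairness, one of them fires, and the round ends. Hence some top pledge of $\M'$ persists. As $q_{t_0}$ belongs to the position in which $\M'$ starts, the induction hypothesis implies that the run is accepting.

\emph{Case 2: there are infinitely many rounds.} We first show that every round that is not idle raises exactly one exit alarm. It raises at most one by definition. Suppose that a round that starts in $Z_l$ raises none, so it ends with a window alarm in some step $t$. By Lemma~\ref{lem:keep} for $\M'$, the run of a pledge $[Z_l,b]$ belongs to all the windows until it retires. Since some window is empty, all these pledges have retired. No input in the round was an exit, so they have retired because their requests have. Hence $E_{t+1}$ is closed. Also, $E_{t+1}\subseteq B'_{t+1}\cap S$, by Lemma~\ref{lem:keep} for $\M'$, so $E_{t+1}\in\Pos$ by (P3) and (P1). Thus $E_{t+1}\in\R_l$. But then the input in step $t$ was an exit from $E_t$, a contradiction.

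Next, there are infinitely many renewals. Otherwise, from some point on no round is idle, and each round consumes exactly one bit of the exit tape. By fairness, the exit alarm then fires in $m$ consecutive rounds. A firing in a round that starts in $Z_l$ leads to a closed position or to $Z_{l'}$ with $l'<l$. So one of these $m$ firings leads to a closed position, and a renewal follows, a contradiction.

Now let $a_t\in B_t$ be the run of a pledge that persists. By \eqref{eq:inv}, an obligation that belongs to $\ob(a_t)$ makes no bad step after time $t$, and so it is met. Consider a renewal at a time $t$ at which $a_t$ is defined, and an obligation $\theta=\zug{q_t,k}$ that is not in $\ob(a_t)$. The renewal adds the request $\zug{a_t,\theta}$. The next renewal is handed a closed position, so by Lemma~\ref{lem:keep} this request retires. As the run of $a_t$ consists of pledges, $\theta$ is either discharged or joins the obligations of this run. In both cases it is met. Thus, there are infinitely many times $t$ at which all the obligations $\zug{q_t,k}$ are met, and the run is accepting.
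\end{proof}

Given a plan $\Pi$ for $\D$ and $0<\eta<1$, let $\mathcal T_\eta$ be the transducer obtained from $\M(\Pi,\{q_0,\star\})$ by letting each bit of each tape be $1$ with probability $\eta$, independently.

\begin{lem}\label{lem:private}
The transducer $\mathcal T_\eta$ is $(0,N\eta)$-private, for $N=|\Omega|(2\kappa+4)$.
\end{lem}

\begin{proof}
Consider adjacent environments $g$ and $g'$. In each step, at most one alarm of each depth and kind is raised. We couple the two executions by giving them the same independent bit for each triple of a step, a depth, and a kind. This does not change the distribution of either execution.

The executions \emph{agree} as long as they have the same outputs and, at all depths, the same round boundaries and positions. While they agree, their inputs are equal except in at most one step $t^*$, in which the visible inputs are still equal. An alarm is \emph{critical} if it is raised in one execution while the two agree, and the other execution does not raise the corresponding alarm with the same effect. Idle rounds do not use the hidden inputs. Hence agreement can be lost only when a critical alarm fires.

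We count the critical alarms. A round that does not contain step $t^*$ has the same exact images and windows in both executions, so it has no critical alarm. At each of the at most $|\Omega|$ depths that raise alarms, at most one round contains step $t^*$. In this round, each execution raises at most one exit alarm. The windows $r>t^*$ are equal in the two executions, and the effect of a window alarm depends only on the common positions. So a critical window alarm is raised in step $t^*$ or later, and is caused by a window $r\leq t^*$. In each execution, those of these windows that remain after step $t^*$ form at most $\kappa$ different sets, so they cause at most $\kappa+1$ alarms, including the one in step $t^*$. Altogether, there are at most $N$ critical alarms.

Whether an alarm is critical is determined before its bit is read. So agreement is lost with probability at most $N\eta$, and the probabilities of any event on the outputs differ by at most $N\eta$.
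\end{proof}

\subsection{The decision procedure}

We can now put the two directions together.

\begin{thm}[Synthesis with approximate privacy]\label{thm:main}
Let $L$ be an $\omega$-regular specification and let $\Hid\subseteq I$. The following are equivalent.
\begin{enumerate}
\item There is $\eps\geq0$ such that for every $\delta>0$, some $(\eps,\delta)$-private strategy realizes $L$ with probability $1-\delta$.
\item For every $\delta>0$, some $(0,\delta)$-private transducer realizes $L$ almost surely. Moreover, these transducers differ only in the bias of their coin.
\item For every $\delta>0$, some $(0,\delta)$-private strategy realizes $L$ surely.
\end{enumerate}
In particular, realizability with approximate $\eps$-privacy does not depend on $\eps$. It is decidable, in nondeterministic doubly-exponential time when $L$ is given by a DPW, and in elementary time when $L$ is given by an LTL formula. In the positive case, the transducer in (2) can be constructed, and it has at most doubly-exponentially many states in the size of the DPW.
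\end{thm}

\begin{proof}
Clearly, each of (2) and (3) implies (1). Let $\D$ be a DPW for $L$. By Lemma~\ref{lem:exists}, (1) implies that there is a plan for $\D$. We show that a plan implies (2) and (3).

By Lemma~\ref{lem:keep}, the pledge $\star$ persists in every execution of $\M(\Pi,\{q_0,\star\})$. So by Lemma~\ref{lem:correct}, when the tapes are fair, the computation is in $L$ for all input sequences. The tapes of $\mathcal T_\eta$ are fair with probability $1$. Together with Lemma~\ref{lem:private}, this gives (2), with any $\eta\leq\delta/N$.

For (3), choose $t_1<t_2<\cdots$ so that the following event $C$ has probability at least $1-\eta$: for every $r$, every tape has $r$ consecutive $1$'s among its first $t_r$ bits. The set $C$ is compact, and its tapes are fair. Let $f$ be the strategy induced by drawing the tapes conditioned on $C$. The conditioning changes the probability of every event by at most $\eta$, so $f$ is $(0,(N+2)\eta)$-private. If all prefixes of a computation have positive probability under $f$, then each of them is produced by some tapes in $C$. A prefix depends on finitely many bits, so by compactness, some tapes in $C$ produce the whole computation. Hence the computation is in $L$.

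Thus, the three conditions hold iff there is a plan for $\D$. By Lemma~\ref{lem:size}, a plan is a tree of height at most $|\Omega|$ and degree at most $2^\kappa$, whose nodes are labelled by objects of size polynomial in $2^\kappa$ and $|\Sigma|$. We guess a plan and check (P1)--(P3), in time polynomial in $2^{\kappa(|\Omega|+1)}$ and $|\Sigma|$. For LTL, we first translate the formula to a DPW.
\end{proof}

Note that the correctness of $\mathcal T_\eta$ does not rely on keeping its coins secret. With probability $1$, the tapes define a deterministic strategy that realizes $L$ in the classical sense. The coins are needed only for privacy.

\begin{rem}[Safety specifications and lower bounds]\label{rem:safety}
If $L$ is a safety specification, then the conditions of Theorem~\ref{thm:main} hold iff $L$ is realized by a deterministic strategy that ignores the hidden inputs. Such a strategy is $(0,0)$-private. Conversely, by repeated use of Lemma~\ref{lem:default}, the system can choose its outputs from the visible inputs alone so that the residual of $L$ is never empty. For a safety specification, this implies satisfaction. Hence the problem is EXPTIME-hard for DPWs, as safety games with incomplete information are \cite{Rei84}. For LTL, it is 2EXPTIME-hard already when $\Hid=\varnothing$, where it coincides with classical realizability \cite{Ros92}. By Example~\ref{ex:sched}, the equivalence fails for liveness specifications.
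\end{rem}

\section{Pure Privacy Is Undecidable}

In this section we show that Theorem~\ref{thm:main} has no analogue for $\delta=0$. For $\eps\geq0$, let $\pi=e^\eps/(1+e^\eps)$. We say that $\eps$ is \emph{balanced} if $\pi^\alpha=(1-\pi)^\beta$ for some positive integers $\alpha$ and $\beta$. The ratio $\ln(1-\pi)/\ln\pi$ is continuous and strictly increasing in $\eps$, so the balanced values are dense in $[0,\infty)$. They include $0$ and the logarithm of the golden ratio.

For $\eps=0$, undecidability is essentially that of games with partial observation \cite{BBG08,CDGH10}. Our reduction uses the probabilistic equality test of Freivalds \cite{Fre81}, in the way of \cite{CL89,GO10}. The new issue for $\eps>0$ is that the system can bias the coins of the test. We arrange the test so that the best bias is known in advance. To bound the bias, we use the observation of \cite{MMPRTV10} that a random input remains unpredictable given the output of a purely private mechanism.

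\begin{thm}[Synthesis with pure privacy]\label{thm:pure}
Fix a balanced $\eps$. Given an LTL formula $\varphi$, it is undecidable whether $\zug{\varphi,\Hid}$ is realizable with pure $\eps$-privacy. This holds already when $I=\Hid$ is a singleton.
\end{thm}

\begin{proof}
Let $\lambda=\pi^\alpha=(1-\pi)^\beta$. By doubling $\alpha$ and $\beta$, we may assume that $\beta\geq2$.

We reduce from reachability in nondeterministic machines whose counters range over the integers and start at $0$. A transition is an \emph{update}, which increments or decrements a counter, or a \emph{test}, which asserts that a counter is $0$. A \emph{path} is a sequence of transitions from the initial to the final control state, and we assume that every path ends by testing all the counters. The tests of a counter split its updates into \emph{segments}. A path is \emph{valid} if every segment has as many increments as decrements. The existence of a valid path is undecidable, since these machines simulate Minsky machines. Indeed, to check that a counter is positive, the machine moves one or more units from it to an auxiliary counter, tests it, moves units back, and tests the auxiliary counter.

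\emph{The specification.} Let $I=\Hid=\{x\}$. The outputs are a bit $y$ and an encoding of a letter of a \emph{script}. A step is a \emph{hit} if $y=x$, and is a \emph{miss} otherwise. The script is an infinite sequence of \emph{phases}, a phase is a nonempty finite sequence of \emph{trials}, and a trial is a nonempty finite sequence of paths. A path is written with the following additional steps.
\begin{itemize}
\item Each segment is preceded by a \emph{side step}. The value of $x$ in this step selects either increments or decrements as the \emph{side} of the segment.
\item Each update is followed by $\alpha$ \emph{gain steps} and $2\beta$ \emph{loss steps}. The loss steps \emph{count} if the update belongs to the side of its segment.
\item The path ends with one more loss step, which always counts.
\end{itemize}
A trial is \emph{lost} if all its counting loss steps are misses. It is \emph{won} if it is not lost and all its gain steps are hits. A phase is won if one of its trials is won and no earlier trial in it is lost. The specification says that the script has the above form and that all but finitely many phases are won. Letting each script letter name its transition and its role, this is first-order definable, and we obtain an LTL formula $\varphi$.

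\emph{Assume that there is a valid path}, with $n$ updates. The system outputs a fixed script, and in each step it sets $y=x$ with probability $\pi$, independently. This strategy is $(\eps,0)$-private. Each step is a hit with probability $\pi$, whatever the past and the input are.

Every trial of phase $k$ consists of $k$ copies of the valid path. For every choice of sides, the trial has $\alpha kn$ gain steps and $\beta kn+k$ counting loss steps. Let $c=\lambda^{kn}$. Conditioned on any past, the trial is lost with probability $c(1-\pi)^k$, and is won with probability $c(1-c(1-\pi)^k)\geq c/2$. So the probability that some trial is lost before any trial is won is at most $2(1-\pi)^k\leq2^{1-k}$. Give phase $k$ so many trials that, with probability at least $1-2^{-k}$, one of them is won or lost. By the Borel--Cantelli lemma, almost surely all but finitely many phases are won.

\emph{Assume that there is no valid path}, and let $f$ be $(\eps,0)$-private. Let the inputs be independent uniform bits. Fix a sequence $u$ of outputs that has positive probability and ends with the end of a phase. Given $u$, the probability of a sequence of $|u|$ inputs is proportional to the probability that $f$ outputs $u$ on it. The latter changes by a factor of at most $e^\eps$ when one input is flipped. Hence, given $u$ and the values of any set of other inputs, each input takes each value with probability between $1-\pi$ and $\pi$.

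Consider a trial in the last phase of $u$, and condition on $u$ and on all the inputs before the trial. Let the trial have $k$ paths, $n$ updates, and $r$ segments in which the numbers of increments and decrements differ. As no path is valid, $r\geq k$. The trial is won with probability at most $\pi^{\alpha n}=\lambda^n$. With probability at least $(1-\pi)^r$, each of the $r$ segments gets as its side the kind of update that is rarer in it. In this case, there are at most $\beta(n-r)+k$ counting loss steps. Since $r+k\leq\beta r$, the trial is lost with probability at least
\[
(1-\pi)^{r+\beta(n-r)+k}\geq(1-\pi)^{\beta n}=\lambda^n .
\]
Thus, every trial is at least as likely to be lost as to be won. So the first trial of the phase that is won or lost is at least as likely to be lost as to be won, and the phase is won with probability at most $1/2$. Averaging over $u$, each phase is completed and won with probability at most $1/2$, given the history before it. Hence $\varphi$ holds with probability $0$, and $f$ does not realize it almost surely.
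\end{proof}

\section{When Outputs Are Hidden}

So far, the observer has seen all the outputs. With hidden outputs, a specification can make the system commit to a value and later combine it with an input, as in a one-time pad. This forces exact probabilities on the system, and lets us apply the reduction of Chistikov, Kiefer, Murawski, and Purser \cite{CKMP22} for labelled Markov chains. We include a version of their construction for infinite words.

\begin{thm}[Synthesis with hidden outputs]\label{thm:hidden}
Fix $\eps>0$. Given a safety LTL formula $\varphi$ and $\Hid\subseteq I\cup O$, realizability with approximate $\eps$-privacy and realizability with pure $\eps$-privacy are both undecidable. This holds also when only finite-state transducers are allowed.
\end{thm}

\begin{proof}
Given a probabilistic finite automaton $A$ over an alphabet $\Gamma$, with rational probabilities, it is undecidable whether the acceptance probability satisfies $A(w)\leq1/2$ for all $w\in\Gamma^*$ \cite{Paz71}.

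Consider two labelled Markov chains. In each step, both choose uniformly whether to emit one of the letters in $\Gamma$ or a \emph{flag}. In the first chain, the flag is a fair bit. The second chain runs $A$ on the letters since the previous flag, and emits the flag $1$ if $A$ accepts and the flag $0$ otherwise. After its first flag $0$, it behaves like the first chain. Let $\mu$ and $\nu$ be the distributions of the chains on infinite words. If $A(w)\leq1/2$ for all $w$, then $\nu\leq2\mu$. If $A(w)>1/2$ for some $w$, then the ratio between the probabilities of the prefix $(w1)^k$ under $\nu$ and $\mu$ is $(2A(w))^k$, which is unbounded.

Fix a rational $0<\lambda\leq1-e^{-\eps}$, and let $\mu_0=(1-\lambda)\mu+\lambda\nu$ and $\mu_1=\mu$. In the first case, $e^{-\eps}\mu_1\leq\mu_0\leq e^\eps\mu_1$. In the second, the ratio of $\mu_0$ to $\mu_1$ is unbounded. The two distributions are generated from states $s_0$ and $s_1$ of one finite chain. Let $d$ be a common denominator of its probabilities. Then the chain is described by a function that maps a state and a uniform \emph{coin} in $\mathbb Z_d$ to a label and a successor state.

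All the inputs are hidden. They encode a \emph{key} bit and a number $x_t$. The hidden outputs encode a state of the chain and a number $z_t\in\mathbb Z_d$, and the visible outputs encode a label. The safety formula $\varphi$ says that in step $0$ the label is some fixed one and the state is $s_b$, where $b$ is the key in this step. In each step $t\geq1$, the label and the state are those given by the previous state and the coin $z_{t-1}+x_t \bmod d$.

Assume that $A(w)\leq1/2$ for all $w$. The transducer that chooses each $z_t$ uniformly, and determines the other outputs as required, realizes $\varphi$ surely. Against an environment that depends only on the visible outputs, the coins are independent and uniform, so the labels after step $0$ are distributed as $\mu_b$. Hence the transducer is $(\eps,0)$-private.

Assume that $A(w)>1/2$ for some $w$. Choose an event $\Ev$ with $\mu_0(\Ev)>e^\eps\mu_1(\Ev)$, and let $f$ be an $(\eps,\delta)$-private strategy that realizes $\varphi$ almost surely. Let the numbers $x_t$ be independent and uniform in $\mathbb Z_d$. Then the coins are independent and uniform whatever $f$ does, so with key $b$ the labels are distributed as $\mu_b$. Input sequences that differ only in the first key define adjacent environments. Averaging over the numbers $x_t$ gives $\mu_0(\Ev)\leq e^\eps\mu_1(\Ev)+\delta$, which fails for all sufficiently small $\delta\geq0$.
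\end{proof}

\section{Directions for Future Research}

We have shown that approximate differential privacy can be added to reactive synthesis without losing decidability, and that rare, randomly sampled reactions to the hidden inputs are all that a private system needs. Decidability is lost when $\delta=0$ or when outputs are hidden.

The exact complexity remains open. For DPWs, it lies between EXPTIME and nondeterministic doubly-exponential time, and for LTL the gap is larger. It would be useful to construct plans from universal co-B\"uchi automata and avoid determinization. We also do not know whether Theorem~\ref{thm:pure} holds for every $\eps$, or whether the problem is decidable for one given pair $(\eps,\delta)$ with $0<\delta<1$. Lemma~\ref{lem:residual} relies on an adaptive observer, so privacy against input sequences that are fixed in advance calls for different arguments.

Finally, Theorem~\ref{thm:main} is qualitative. The transducer $\mathcal T_\eta$ responds more slowly as $\eta$ decreases. Although $\eps$ does not affect realizability, it may well affect the best possible response time, and the trade-off between the two is a natural next question.

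\end{document}
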